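\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cm}{\mathbf{Cm}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Lam}[1]{\boldsymbol{\Lambda}_{\mathrm{#1}}}

\begin{document}

\title[Finitely generated varieties of relation-type algebras]{Finitely generated varieties of semiassociative and representable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koussas and Kowalski asked whether the atom $\Var(\A_3)$ of the lattice of varieties of semiassociative relation algebras has infinitely many finitely generated covers. We show that it does, and we determine all lattices that finitely generated varieties can form directly above this atom: they are the countable distributive lattices whose principal ideals are finite. The same holds for representable relation algebras above a fixed variety of height two. Hence the finite intervals of the lattice of varieties of relation algebras are, up to isomorphism, exactly the finite distributive lattices. In both settings the number of covers generated by an algebra with $n$ atoms is $2^{n^3/6+O(n^2)}$, and recognising the finite generators of covers of $\Var(\A_3)$ is coNP-complete in the semiassociative case.
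\end{abstract}

\maketitle

\section{Introduction}

The lattice of varieties of relation algebras has largely been explored from the bottom up. Tarski \cite{tarski} found its three atoms, and J\'onsson \cite{varRA} began the study of the varieties of small height. The difficult atom is generated by $\A_3$, the least subalgebra of the algebra of all relations on three points. Jipsen \cite{jipphd} lists a number of its covers, and Jipsen and Luk\'acs \cite{minimal} proved that exactly three finite totally symmetric algebras generate join-irreducible varieties of height two. Andr\'eka, Givant, and N\'emeti \cite{agn} showed that the power set of the natural numbers embeds into various intervals of the lattice of varieties of representable relation algebras. Such embeddings do not tell us which lattices are \emph{isomorphic} to intervals. For the lattice of all varieties of a given type, that question was studied by Je\v{z}ek \cite{jezek}.

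The semiassociative relation algebras of Maddux \cite{maddux} form a larger variety with the same three atoms. Jipsen, Kramer, and Maddux \cite{tot} obtained infinitely many covers of $\Var(\A_3)$ in this setting by means of total tense algebras, and Koussas and Kowalski \cite{kk} obtained continuum many. Both families come from infinite algebras. This is forced by the method, since only four finitely generated varieties of total tense algebras have height two \cite{tot}. Koussas and Kowalski conjectured, on the evidence of a computer search, that there are arbitrarily large finite generators of covers. They asked for a decision on this (Problem 3 of \cite{kk}) and for a classification of the covers (Problem 2).

In Section \ref{sec:covers} we prove their conjecture, find the growth rate of the number of finite covers, and show that recognising them is coNP-complete. We obtain the same growth rate for the representable covers of $\Var(\F)$, where $\F$ is a relation algebra with four atoms that generates a cover of $\Var(\A_3)$. Section \ref{sec:lattices} contains the main result, Theorem \ref{main}. It says that every countable distributive lattice with finite principal ideals is formed by finitely generated varieties sitting directly above $\Var(\A_3)$ in the semiassociative case, and directly above $\Var(\F)$ in the representable case. No other lattice can arise in this way. We do not decide whether $\Var(\A_3)$ has infinitely many finitely generated covers consisting of associative algebras; see Section \ref{sec:end}.

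\section{Preliminaries}

\subsection{Relation-type algebras}

General references are Hirsch and Hodkinson \cite{rabg} and Maddux \cite{maddux}. Our notation follows \cite{kk}.

\begin{definition}
A \emph{nonassociative relation algebra} is a Boolean algebra with a binary operation $\cdot$, a unary operation $\breve{\ }$, and an identity element $e$ for $\cdot$, in which the conditions $(x\cdot y)\wedge z=0$, $(\breve{x}\cdot z)\wedge y=0$, and $(z\cdot\breve{y})\wedge x=0$ are equivalent. It is \emph{semiassociative} if it satisfies $(x\cdot 1)\cdot 1\approx x\cdot 1$, and it is a \emph{relation algebra} if $\cdot$ is associative. It is \emph{representable} if it is isomorphic to an algebra of binary relations under the Boolean operations, composition, converse, and identity.
\end{definition}

\begin{notation}
We write $\Lam{SA}$, $\Lam{RA}$, and $\Lam{RRA}$ for the lattices of varieties of semiassociative relation algebras, relation algebras, and representable relation algebras. The algebra $\A_3$ has the two atoms $e$ and $e'$, with $e'\cdot e'=1$.
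\end{notation}

These algebras have Boolean reducts, so they are congruence distributive. By J\'onsson \cite{jonsson}, the three lattices are therefore distributive. Moreover, if $\mathcal K$ is a finite set of finite algebras, then every subdirectly irreducible member of $\Var(\mathcal K)$ is a homomorphic image of a subalgebra of a member of $\mathcal K$. In particular, a finitely generated variety has only finitely many subvarieties.

If a non-trivial algebra has $x\cdot 1=1$ for all $x\neq 0$, then it and its subalgebras are simple, because a congruence that relates such an $x$ to $0$ also relates $1$ to $0$. This gives the form of J\'onsson's theorem that we will use.

\begin{proposition}\label{jon}
Let $\mathcal K$ be a finite set of non-trivial finite semiassociative relation algebras in which $x\cdot 1=1$ for all $x\neq0$. Order the isomorphism types of subalgebras of members of $\mathcal K$ by embeddability. Then $\mathcal D\mapsto\Var(\mathcal D)$ is an isomorphism from the lattice of down-sets of this ordered set onto the lattice of subvarieties of $\Var(\mathcal K)$.
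\end{proposition}

\subsection{Cycle structures}

All of our algebras are symmetric and have $e$ as an atom. We describe them by their atom structures, in the usual way.

\begin{definition}
A \emph{triple} $[a,b,c]$ is a multiset with three entries, and a \emph{loop} is a triple $[a,a,a]$. A \emph{cycle structure} is a finite non-empty set $U$ together with a set of triples from $U$, called \emph{cycles}. The other triples are \emph{forbidden}. We call $U$ \emph{reflexive} if every loop is a cycle, and \emph{total} if for all $a,b\in U$ there is a cycle $[a,b,c]$.

The algebra $\Cm(U)$ consists of the subsets of $U\cup\{e\}$. Converse is the identity map, $e$ is the identity element, and $\cdot$ distributes over unions. For $a,b\in U$, the product $a\cdot b$ consists of all $c$ such that $[a,b,c]$ is a cycle, together with $e$ if $a=b$.
\end{definition}

Each $\Cm(U)$ is a nonassociative relation algebra. If $U$ is total, then $x\cdot 1=1$ for all $x\neq 0$. In that case $\Cm(U)$ is semiassociative and simple, and its least subalgebra is $\A_3$.

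\begin{definition}
Fix a partition of a cycle structure $U$. The \emph{profile} of $a\in U$ is the set of unordered pairs $\{B,C\}$ of blocks, possibly equal, for which there is a cycle $[a,b,c]$ with $b\in B$ and $c\in C$. The partition is \emph{stable} if any two elements of a block have the same profile. The \emph{quotient} by a stable partition is the set of blocks, with the images of the cycles of $U$ as cycles.
\end{definition}

We have $a\in B\cdot C$ exactly when $\{B,C\}$ is in the profile of $a$. So we obtain the following standard description of subalgebras, which we will use without comment.

\begin{proposition}
The subalgebras of $\Cm(U)$ correspond to the stable partitions of $U$. The subalgebra given by a stable partition has $e$ and the blocks as its atoms, and it is isomorphic to the algebra of the quotient.
\end{proposition}

We call the partition with one block \emph{trivial}, and the partition into singletons \emph{discrete}. If $U$ is total and $|U|\geqslant2$, then $\Var(\Cm(U))$ covers $\Var(\A_3)$ if and only if these are the only stable partitions of $U$.

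\section{Large collections of finite covers}\label{sec:covers}

We begin with a construction that adds two elements to a cycle structure, in such a way that every non-trivial stable partition isolates both of them.

\begin{definition}
Let $Y$ be a reflexive cycle structure and let $M\subseteq Y$. The structure $Y^+_M$ consists of $Y$ and two new elements $f$ and $z$. Its cycles are those of $Y$, together with all triples containing $f$ other than $[f,f,m]$ for $m\in M$. We write $Y^+$ for $Y^+_\varnothing$.
\end{definition}

\begin{lemma}\label{plus}
The structure $Y^+_M$ is total. Its non-trivial stable partitions are obtained by adding the blocks $\{f\}$ and $\{z\}$ to those stable partitions of $Y$ in which $M$ is a union of blocks.
\end{lemma}

\begin{proof}
The triple $[a,b,f]$ is a cycle unless $\{a,b\}=\{f,m\}$ for some $m\in M$, and $[f,m,m]$ is a cycle. So $Y^+_M$ is total.

Take a non-trivial stable partition, and let $T$ be the block of $f$. For each block $B\neq T$, the pair $\{B,B\}$ is in the profile of $f$. It is not in the profile of $z$, since every cycle containing $z$ contains $f$. Hence the block $Z$ of $z$ is not $T$, and $\{Z,Z\}$ is not in the profile of any element of $Z$. As $Y$ is reflexive, $Z=\{z\}$. Now $z\cdot z=\{e,f\}$, so $T=\{f\}$.

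Finally, suppose that $\{f\}$ and $\{z\}$ are blocks of some partition. The profile of $y\in Y$ then consists of its profile in $Y$, the pairs $\{\{f\},B\}$ with $B\neq\{f\}$, and the pair $\{\{f\},\{f\}\}$ when $y\notin M$. The result follows.
\end{proof}

In $Y^+$ the element $f$ is a flexible atom. It is known that such an atom guarantees representability (see Comer \cite{comer}), and we recall the argument.

\begin{lemma}\label{rep}
The algebra $\Cm(Y^+)$ is representable.
\end{lemma}

\begin{proof}
We build a complete graph with edges coloured by elements of $Y^+$, keeping the colours of every triangle a cycle. Given an edge $uv$ of colour $a$ and a cycle $[a,b,c]$, we may add a vertex $w$, colour $uw$ by $b$ and $wv$ by $c$, and colour all other new edges by $f$. Given a vertex $u$ and a colour $b$, we may similarly add an edge of colour $b$ at $u$. Starting from one vertex, we meet all these demands in countably many steps. Sending each colour to the set of ordered pairs of that colour, and $e$ to the identity relation, gives a representation.
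\end{proof}

\begin{notation}
Let $\F=\Cm(Y^+)$, where $Y$ is the reflexive structure with one element.
\end{notation}

By the last two lemmas, $\F$ is a representable relation algebra with four atoms, and its only proper subalgebra is $\A_3$. So $\Var(\F)$ covers $\Var(\A_3)$. We make no claim that this small algebra is new.

\begin{lemma}\label{paths}
Let $m\geqslant3$. Let $Y=\{y_1,\dots,y_m\}$ have as cycles all loops, the triples $[y_i,y_i,y_{i+1}]$ for $i<m$, and an arbitrary set of triples with three distinct entries. Let $Y_0$ be obtained from $Y$ by adding an element $y_0$ and the cycles $[y_0,y_0,y_0]$, $[y_1,y_1,y_0]$, and $[y_m,y_m,y_1]$. Then
\begin{enumerate}
\item the only proper subalgebra of $\Cm(Y^+_{\{y_1\}})$ is $\A_3$;
\item the only proper subalgebras of $\Cm(Y_0^+)$ are $\A_3$ and $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $Y$ we have $y_i\cdot y_i=\{e,y_i,y_{i+1}\}$ for $i<m$. Hence a stable partition of $Y$ having $\{y_1\}$ as a block is discrete, and (1) follows from Lemma \ref{plus}.

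For (2), take a stable partition of $Y_0$ and let $Z$ be the block of $y_0$. The profile of $y_0$ contains no pair $\{Z,B\}$ with $B\neq Z$. So if $a\in Z$ and $[a,a,b]$ is a cycle, then $b\in Z$. It follows that either the partition is trivial or $Z=\{y_0\}$. In the second case $\{y_1\}$ is a block, since no other element of $Y$ lies in a cycle with $y_0$. The partition is then discrete, as in (1). Now apply Lemma \ref{plus}.
\end{proof}

This answers Problem 3 of \cite{kk}. In fact, the covers are about as numerous as the finite nonassociative relation algebras themselves, whose enumeration is studied in \cite{koussas}.

\begin{theorem}\label{count}
The number of covers of $\Var(\A_3)$ in $\Lam{SA}$ that are generated by an algebra with $n$ atoms is $2^{n^3/6+O(n^2)}$. The same is true of the covers of $\Var(\F)$ in $\Lam{RRA}$.
\end{theorem}

\begin{proof}
Lemma \ref{paths} allows $2^{\binom m3}$ choices of $Y$, and the two algebras in it have $m+3$ and $m+4$ atoms. At most $n!$ choices give the same algebra with $n$ atoms, up to isomorphism. By Proposition \ref{jon} and Lemma \ref{rep}, non-isomorphic algebras give distinct covers of the required kinds. This proves the lower bounds.

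For the upper bounds, a nonassociative relation algebra on $n$ given atoms is determined by the atoms below $e$, the converse map, and the set of ordered triples $(a,b,c)$ of atoms with $c\leqslant a\cdot b$. There are at most $2^n n!$ choices for the first two items. The third is invariant under the group of order six generated by $(a,b,c)\mapsto(\breve a,c,b)$ and $(a,b,c)\mapsto(c,\breve b,a)$. Each non-identity element of this group fixes at most $n^2$ triples, so there are $n^3/6+O(n^2)$ orbits.
\end{proof}

Next we show that, unless $\mathrm{NP}=\mathrm{coNP}$, no classification of the finite covers can provide efficiently checkable certificates. A \emph{kernel} of a loopless directed graph is an independent set of vertices that has an arc to every other vertex. Deciding whether a kernel exists is NP-complete, by a theorem of Chv\'atal; see Problem GT57 of \cite{gj}.

\begin{theorem}
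It is coNP-complete to decide, given a total cycle structure $U$, whether $\Var(\Cm(U))$ covers $\Var(\A_3)$.
\end{theorem}

\begin{proof}
For $|U|\geqslant 2$, a stable partition that is neither trivial nor discrete certifies a negative answer. So the problem is in coNP.

Given a loopless directed graph on $v_1,\dots,v_m$, with $m\geqslant1$, let $U$ consist of these vertices and new elements $f,z,w,y_1,\dots,y_m$. The cycles are the following:
\begin{itemize}
\item all triples containing $f$, except $[f,f,y_1]$;
\item $[v_i,v_i,v_j]$ for each arc from $v_i$ to $v_j$;
\item $[y_i,y_i,y_i]$, $[y_i,y_i,v_i]$, and $[w,w,y_i]$ for $i\leqslant m$, and $[y_i,y_i,y_{i+1}]$ for $i<m$.
\end{itemize}
This structure is total. If $K$ is a kernel, let $B=K\cup\{z,w\}$ and $T=U\setminus B$. Every element has $\{T,T\}$ and $\{T,B\}$ in its profile, and exactly the elements of $T$ have $\{B,B\}$. So this partition is stable, and we do not have a cover.

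Conversely, take a non-trivial stable partition and let $T$ be the block of $f$. Suppose first that there is some $s\in T\setminus\{f\}$. For all blocks $B,C\neq T$, the pair $\{B,C\}$ is in the profile of $f$, and hence in that of $s$. Every cycle avoiding $f$ has a repeated entry, so $B=C$. Thus there is just one block $B\neq T$. The profile of $z$ lacks $\{B,B\}$, so $z\in B$ and no cycle lies inside $B$. In particular, $B$ contains no $y_i$. Every vertex in $T$ has $\{B,B\}$ in its profile, so the vertices in $B$ form a kernel.

Now suppose that $T=\{f\}$. Then $\{y_1\}$ is a block. If $\{y_i\}$ is a block and $i<m$, then $\{y_{i+1},v_i\}$ is a union of blocks. It is not a single block, because it contains a cycle through $y_{i+1}$ and none through $v_i$. So all the $y_i$ and $v_i$ form singleton blocks, with $v_m$ obtained from $y_m\cdot y_m$. The cycle $[w,w,y_1]$ separates $w$ from $z$, and the partition is discrete. Therefore we have a cover exactly when there is no kernel.
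\end{proof}

\section{Prescribed lattices of varieties}\label{sec:lattices}

Throughout this section, $\Pi$ is a countable ordered set in which each element has only finitely many elements below it. We will construct a structure for each $p\in\Pi$ whose non-trivial quotients are the structures constructed for the elements $q\leqslant p$. It will contain copies of the smaller structures. Each quotient will keep one of these copies and collapse everything else.

Enumerate $\Pi$ so that $q$ precedes $p$ whenever $q<p$. We define finite sets $S_p$ by recursion along this enumeration.

\begin{definition}
Take one copy of $S_q$ for each $q<p$, with the copies pairwise disjoint, and list the elements of their union as $d_1,\dots,d_h$. Choose $\ell\geqslant h+3$ larger than the size of every set defined earlier. Let $G=\{c,y_1,\dots,y_\ell\}$ be a set of new elements, and put
\[
S_p=G\cup\{d_1,\dots,d_h\}.
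\]
The \emph{parts} of $S_p$ are $S_p$ itself and the parts of the chosen copies.
\end{definition}

Any two parts are nested or disjoint. Each part $X$ is a copy of some $S_q$ with $q\leqslant p$, and every such $q$ occurs. We write $G_X$, $c_X$, $y_{X,i}$, and $d_{X,i}$ for the corresponding subset and elements of $X$. The sets $G_X$ partition $S_p$.

We now define two cycle structures on the same set. The first will give semiassociative algebras, and the second will give representable ones.

\begin{definition}\label{structures}
Let $t$ be a new element. The structures $U_p$ and $W_p$ have universe $S_p\cup\{t\}$. Their forbidden triples are the following, where $X$ ranges over the parts of $S_p$:
\begin{enumerate}
\item in $U_p$, the triples $[c_X,a,b]$ with $a,b\in X$;\\
in $W_p$, the triples $[c_X,a,b]$ with $a\in X$, other than $[c_X,c_X,c_X]$;
\item the triples $[y_{X,1},a,b]$ with $a\in X\setminus\{c_X\}$ and $b\notin X$;
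\item the triples $[y_{X,i},y_{X,i},y_{X,i+1}]$;
\item the triples $[y_{X,1},y_{X,i+1},d_{X,i}]$.
\end{enumerate}
Rules (2)--(4) apply to both structures. All other triples are cycles.
\end{definition}

Counting entries with multiplicity, we have the following observation.
\begin{equation}\tag{$*$}
\text{A triple forbidden by $X$ has two entries in $X$ and an entry in $G_X$.}
\end{equation}
Here ``two'' means at least two, and the entry in $G_X$ may be one of them.

\begin{lemma}\label{total}
The structure $U_p$ is total, and $W_p$ is reflexive.
\end{lemma}

\begin{proof}
No rule of $W_p$ forbids a loop. In $U_p$, the triple $[a,b,t]$ can only be forbidden by rule (2). So we need only consider $a=y_{X,1}$ and $b\in X\setminus\{c_X\}$. If $b\neq y_{X,2}$, then $[a,b,a]$ is a cycle. If $b=y_{X,2}$, then $[a,b,b]$ is a cycle.
\end{proof}

\begin{notation}
For a part $R$, let $C_R=\{c_X\mid X\text{ is a part and }X\supseteq R\}$, and let $O_R$ be the complement of $R\cup C_R$ in $S_p\cup\{t\}$. Let $\theta_R$ be the partition whose blocks are $O_R$, $C_R$, and the singletons contained in $R\setminus\{c_R\}$.
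\end{notation}

The next lemma collects the facts about cycles that we need. A statement that names neither structure applies to both.

\begin{lemma}\label{facts}
Let $R$ be a part.
\begin{enumerate}
\item[(a)] Every triple $[a,t,t]$ is a cycle.
\item[(b)] If $a\in O_R$ and $b,d\in R$, then $[a,b,d]$ is a cycle if and only if $[t,b,d]$ is.
\item[(c)] Let $a\in O_R$ and $d\in R$. Put $a^*=a$ if $a\in G_X$ for some part $X\supsetneq R$, and $a^*=t$ otherwise. Then $[a,a^*,d]$ is a cycle.
\item[(d)] Let $c\in C_R$. In $U_p$, the triple $[c,a,b]$ is forbidden if $a,b\in R\cup C_R$. In $W_p$, it is forbidden if $a\in R\cup C_R$, unless it is a loop.
\item[(e)] In $U_p$, the triple $[c,t,a]$ is a cycle for all $c\in C_R$ and $a\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from $(*)$.

For (b), the rules for a part $X\subseteq R$ treat $a$ and $t$ alike, since both lie outside $X$. By $(*)$, a part disjoint from $R$ forbids neither triple. A part $X\supsetneq R$ does not forbid $[t,b,d]$, and it can forbid $[a,b,d]$ only if $a\in G_X$. In that case $a\neq c_X$, all three entries lie in $X$, and only one lies in $G_X$. So none of the four rules applies.

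For (c), suppose that $a\in G_X$ with $X\supsetneq R$. By $(*)$, only $X$ could forbid $[a,a,d]$. But $a\neq c_X$ and $d\in X\setminus G_X$, so no rule applies. In the other case, a part $X$ forbidding $[a,t,d]$ would contain $a$ and $d$. Then $X\supsetneq R$, and $(*)$ gives $a\in G_X$, a contradiction.

For (d), take the largest part $X\supseteq R$ such that $c_X$ is an entry of the triple. All entries from $R\cup C_R$ lie in $X$, so rule (1) applies.

For (e), write $c=c_X$. By $(*)$, only $X$ could forbid $[c_X,t,a]$. Rules (1), (3), and (4) require all entries to lie in $X$, and rule (2) requires two entries in $X\setminus\{c_X\}$.
\end{proof}

\begin{lemma}\label{stable}
Let $R$ be a part that is a copy of $S_q$. Then $\theta_R$ is a stable partition of $U_p$ and of $W_p$, and the quotients are isomorphic to $U_q$ and $W_q$, respectively.
\end{lemma}

\begin{proof}
By $(*)$, the cycles with all entries in $R\cup\{t\}$ make this set a copy of $U_q$ or $W_q$. Let $\rho$ be the map onto $R\cup\{t\}$ that fixes $R$, sends $C_R$ to $c_R$, and sends $O_R$ to $t$. Its fibres are the blocks of $\theta_R$. It is enough to prove two claims. Letters below refer to Lemma \ref{facts}.

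Firstly, $\rho$ sends cycles to cycles. If a cycle has at least two entries in $O_R$, this follows from (a). If it has none, then by (d) it lies in $R$ or it is a loop of $W_p$, and the claim is clear. Suppose that it has exactly one entry in $O_R$. If the other two lie in $R$, we use (b). Otherwise one of them lies in $C_R$. This is impossible in $W_p$ by (d), and in $U_p$ the image is a cycle by (e).

Secondly, for every element $a$ and every cycle $[\rho(a),b,d]$ inside $R\cup\{t\}$, there is a cycle $[a,b',d']$ with $\rho(b')=b$ and $\rho(d')=d$. This is clear for $a\in R$. For $a\in O_R$, it follows from (a), (c), or (b), according to whether two, one, or neither of $b$ and $d$ equals $t$. Let $a\in C_R$. In $U_p$, one of $b$ and $d$ must be $t$, and we use (e) or (a). In $W_p$, the given cycle is $[c_R,t,t]$ or the loop at $c_R$, and we use $[a,t,t]$ or the loop at $a$.
\end{proof}

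The main point is that there are no other quotients.

\begin{lemma}\label{only}
Every non-trivial stable partition of $U_p$ or $W_p$ is $\theta_R$ for some part $R$.
\end{lemma}

\begin{proof}
Fix such a partition, and let $T$ be the block of $t$. In $U_p$, call a block $Z\neq T$ \emph{special} if every pair in its profile includes $T$. In $W_p$, call a block $Z\neq T$ \emph{special} if its profile is contained in $\{\{Z,Z\},\{T,T\}\}$. Letters again refer to Lemma \ref{facts}.

\emph{Step 1: there is a special block.} Let $c=c_{S_p}$. In $U_p$ every cycle containing $c$ contains $t$, and in $W_p$ the only cycles containing $c$ are its loop and $[c,t,t]$. So it is enough to show that $c\notin T$.

Suppose that $c\in T$. In $W_p$, the profile of $T$ is then $\{\{T,T\}\}$, and (a) shows that the partition is trivial. In $U_p$, no cycle has one entry in $T$ and two entries outside $T$. Hence $[a,a,t]$ is forbidden for each $a\notin T$, so each such $a$ has the form $y_{X,1}$. Choose one. Then $y_{X,3}\in T$ and $[a,a,y_{X,3}]$ is a cycle, a contradiction.

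\emph{Step 2: if $Z$ is special, then there is a part $R$ with $c_R\in Z\subseteq C_R$ and $T=O_R$.} We first show that $Z$ contains no $y_{X,i}$. In $U_p$, the loop at $y_{X,i}$ would put $\{Z,Z\}$ in the profile of $Z$. In $W_p$, if $i\geqslant2$, then the cycle $[y_{X,i},y_{X,i},t]$ would put $\{Z,T\}$ in that profile. If $i=1$, then the cycle $[y_{X,1},y_{X,1},y_{X,3}]$ would force $y_{X,3}\in Z$, which we have just excluded.

Choose a minimal part $R$ with $c_R\in Z$, and let $a\in O_R$. In $U_p$, the triple $[c_R,c_R,a]$ is a cycle by (b) and (e), so $a\in T$. In $W_p$, the triple $[c_R,a,a^*]$ is a cycle by (c). Since $a^*$ is $t$ or some $y_{X,i}$, it is not in $Z$, so again $a\in T$. Thus $O_R\subseteq T$. It follows that $Z\subseteq R\cup C_R$, and the minimality of $R$ gives $Z\subseteq C_R$.

In $U_p$, the profile of $t$ contains $\{Z,Z\}$ by (e). In $W_p$, it contains $\{Z,T\}$ by (a). In each case (d) shows that no element of $R\cup C_R$ has this pair in its profile. Therefore $T=O_R$.

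\emph{Step 3: $C_R$ is a block.} Distinct parts $R$ have distinct sets $O_R$, so the part found in Step 2 does not depend on $Z$. By (d) and the equality $T=O_R$, the block of each element of $C_R$ is special. By Step 2, each such block contains $c_R$ and is contained in $C_R$.

\emph{Step 4: the other blocks are singletons.} The set $R'=R\setminus\{c_R\}$ is now a union of blocks. Write $y_i$ for $y_{R,i}$. By rule (2), we have $y_1\notin R'\cdot T$. Every other $a\in R'$ lies in $R'\cdot T$, because $[a,y_2,t]$ is a cycle. So $\{y_1\}$ is a block.

By $(*)$, a triple inside $R'$ with two entries in $G_R$ can be forbidden only by rule (3) or rule (4) for $R$. Hence $y_{i+1}$ is the only element of $R'$ outside $y_i\cdot y_i$, and by induction every $\{y_i\}$ is a block. Likewise, $d_{R,i}$ is the only element of $R\setminus G_R$ outside $y_1\cdot y_{i+1}$, so every $\{d_{R,i}\}$ is a block. The partition is therefore $\theta_R$.
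\end{proof}

The trivial partitions of $U_p$ and $W_p$ are stable, by Lemma \ref{facts}(a). Combining Lemmas \ref{plus}, \ref{rep}, \ref{total}, \ref{stable}, and \ref{only}, we obtain the following.

\begin{corollary}\label{subs}
Let $p\in\Pi$. Up to isomorphism,
\begin{enumerate}
\item the subalgebras of the semiassociative algebra $\Cm(U_p)$ are $\A_3$ and the algebras $\Cm(U_q)$ with $q\leqslant p$;
\item the subalgebras of the representable algebra $\Cm(W_p^+)$ are $\A_3$, $\F$, and the algebras $\Cm(W_q^+)$ with $q\leqslant p$.
\end{enumerate}
\end{corollary}

By an \emph{ideal above} a variety $\mathcal V$, we mean a lattice ideal of the lattice of those varieties that contain $\mathcal V$. We can now prove the main result.

\begin{theorem}\label{main}
The following conditions on a lattice $L$ are equivalent.
\begin{enumerate}
\item $L$ is countable and distributive, and its principal ideals are finite.
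\item $L$ is isomorphic to an ideal above $\Var(\A_3)$ in $\Lam{SA}$ that consists of finitely generated varieties.
\item $L$ is isomorphic to an ideal above $\Var(\F)$ in $\Lam{RRA}$ that consists of finitely generated varieties.
\end{enumerate}
\end{theorem}

\begin{proof}
The lattices of varieties are distributive, there are only countably many finitely generated varieties, and each of them has finitely many subvarieties. So each of (2) and (3) implies (1).

Assume (1), and let $\Pi$ be the ordered set of non-zero join-irreducible elements of $L$. Applying Birkhoff's representation theorem to the principal ideals of $L$, we find that $L$ is isomorphic to the lattice of finite down-sets of $\Pi$. For such a down-set $D$, let
\[
\mathcal V_D=\Var\bigl(\{\A_3\}\cup\{\Cm(U_p)\mid p\in D\}\bigr).
\]
The sets $S_p$ have pairwise different sizes, so the algebras $\Cm(U_p)$ are pairwise non-isomorphic. By Corollary \ref{subs}(1) and Proposition \ref{jon}, we have $\mathcal V_D\subseteq\mathcal V_E$ if and only if $D\subseteq E$. By the same results, every variety between $\Var(\A_3)$ and $\mathcal V_E$ has the form $\mathcal V_D$. Also, $\mathcal V_D\vee\mathcal V_E=\mathcal V_{D\cup E}$. Hence these varieties form an ideal above $\Var(\A_3)$ that is isomorphic to $L$, which proves (2).

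For (3), use $\F$ and $\Cm(W_p^+)$ in place of $\A_3$ and $\Cm(U_p)$, and apply Corollary \ref{subs}(2).
\end{proof}

For finite lattices, the theorem takes the following form.

\begin{corollary}
Let $L$ be a finite lattice.
\begin{enumerate}
\item $L$ is isomorphic to an interval of $\Lam{RRA}$ if and only if it is distributive. The same holds for $\Lam{RA}$ and $\Lam{SA}$. The endpoints can be chosen to be finitely generated.
\item $L$ is isomorphic to the subvariety lattice of a finitely generated variety of semiassociative relation algebras whose only minimal subvariety is $\Var(\A_3)$ if and only if it is distributive and has exactly one atom.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are clearly necessary. An interval of $\Lam{RRA}$ is also an interval of the other two lattices, so Theorem \ref{main}(3) gives (1). For (2), apply the construction in the proof of Theorem \ref{main}(2) to the principal filter generated by the atom of $L$. By Corollary \ref{subs}(1), the only subvariety of the resulting variety that does not contain $\A_3$ is the trivial one.
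\end{proof}

\section{Concluding remarks}\label{sec:end}

For semiassociative algebras, Theorem \ref{main} begins at an atom of the lattice. For relation algebras it begins one level higher, and we have not been able to close this gap. Algebras $\Cm(U)$ with a flexible atom cannot close it. Indeed, suppose that $|U|\geqslant 2$ and that every triple containing some $f\in U$ is a cycle. Let $Y$ be the set of elements that lie in a cycle avoiding $f$, and let $Z=U\setminus(Y\cup\{f\})$. The non-empty sets among $\{f\}$, $Y$, and $Z$ form a non-trivial stable partition. So $\Cm(U)$ has a subalgebra other than $\A_3$ with at most four atoms.

Our methods also say nothing about intervals that contain varieties which are not finitely generated. This leaves the following questions.

\begin{problem}
Does $\Var(\A_3)$ have infinitely many finitely generated covers in $\Lam{RA}$?
\end{problem}

\begin{problem}
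Which infinite lattices are isomorphic to intervals of $\Lam{RRA}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{agn} H. Andr\'eka, S. Givant, I. N\'emeti, The lattice of varieties of representable relation algebras, J. Symbolic Logic 59 (1994), 631--661.

\bibitem{comer} S. D. Comer, Combinatorial aspects of relations, Algebra Universalis 18 (1984), 77--94.

\bibitem{gj} M. R. Garey, D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{rabg} R. Hirsch, I. Hodkinson, \emph{Relation Algebras by Games}, North-Holland, 2002.

\bibitem{jezek} J. Je\v{z}ek, Intervals in the lattice of varieties, Algebra Universalis 6 (1976), 147--158.

\bibitem{jipphd} P. Jipsen, \emph{Computer Aided Investigations of Relation Algebras}, PhD thesis, Vanderbilt University, 1992.

\bibitem{tot} P. Jipsen, R. L. Kramer, R. D. Maddux, Total tense algebras and symmetric semiassociative relation algebras, Algebra Universalis 34 (1995), 404--423.

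\bibitem{minimal} P. Jipsen, E. Luk\'acs, Minimal relation algebras, Algebra Universalis 32 (1994), 189--203.

\bibitem{jonsson} B. J\'onsson, Algebras whose congruence lattices are distributive, Math. Scand. 21 (1967), 110--121.

\bibitem{varRA} B. J\'onsson, Varieties of relation algebras, Algebra Universalis 15 (1982), 273--298.

\bibitem{koussas} J. Koussas, Finite relation algebras, arXiv:2202.01959.

\bibitem{kk} J. M. Koussas, T. Kowalski, Varieties of semiassociative relation algebras and tense algebras, Algebra Universalis 81 (2020); arXiv:2110.09011.

\bibitem{maddux} R. D. Maddux, Some varieties containing relation algebras, Trans. Amer. Math. Soc. 272 (1982), 501--526.

\bibitem{tarski} A. Tarski, Equationally complete rings and relation algebras, Indag. Math. 18 (1956), 39--46.

\end{thebibliography}

\end{document}
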